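\documentclass[11pt,onecolumn]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\be}{{\bf e}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\xo}{{\bf x}^{\circ}}
\newcommand{\NA}{\mathcal{N}({\bf A})}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbb{I}}

\begin{document}

\title{Non-convex Sparse Recovery: The Sharp Convergence Threshold and Guarantees Beyond the Null Space Property}
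\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Gu proved that the projected generalized gradient method recovers every $K$-sparse signal if the null space constant $\gamma$ is below one and the non-convexity of the penalty is below a threshold. This paper improves on both conditions. First, the optimal threshold on the non-convexity is determined. It exceeds theirs by a factor of more than $5\sqrt K$, and convergence below it is linear for suitable step sizes. Second, a polynomial-time non-convex method is given that succeeds where $\gamma>1$. For an $M\times N$ Gaussian matrix with $M/N$ a constant close to one, $\ell_1$-minimization is known to recover all $K$-sparse signals only up to $K\approx0.239N$. The new method recovers all of them, stably, for any fixed ratio $K/N$ below a constant $\beta_*\in(0.3108,0.3174)$, provided $M/N$ is close enough to one. The constant $\beta_*$ is the value of a moment matching problem, and known statistical query and low-degree lower bounds suggest that no efficient algorithm can pass it.
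\end{abstract}

\section{Introduction}

The task in sparse recovery is to find a vector $\bx^*\in\R^N$ with at most $K$ significant entries from
\begin{align}
\by=\bA\bx^*+\be,
\end{align}
where $\bA\in\R^{M\times N}$ has rank $M<N$ and $\be$ is noise. Searching for the sparsest solution is intractable in general, so one usually solves
\begin{align}\label{Jmin}
\underset{\bx}{\operatorname{argmin}}\ J(\bx)\ \ \textrm{subject to}\ \ \bA\bx=\by
\end{align}
for a penalty $J(\cdot)$ that favors sparsity. With the $\ell_1$ norm this is a linear program \cite{CT}. In the absence of noise it recovers every $K$-sparse signal exactly when the null space constant $\gamma$ of $(\bA,K)$ is less than one.

Non-convex penalties can have better global minimizers \cite{GN,WXT}, but an algorithm need not find them. Chen and Gu \cite{CG} obtained a guarantee for an algorithm, the projected generalized gradient (PGG) method. For a weakly convex penalty with non-convexity $-\rho/\alpha$, and an initial solution within distance $M_0$ of $\bx^*$, their main theorem requires
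\begin{align}\label{old}
\gamma<1\qquad\textrm{and}\qquad\frac{-\rho}{\alpha}\le\frac{1}{M_0}\,\frac{1-\gamma}{5+3\gamma}.
\end{align}
The second condition keeps the penalty close to the $\ell_1$ norm on the scale of the whole initial error. The first confines the theorem to cases that $\ell_1$-minimization already solves. This leads to the following question.
\begin{quote}
\emph{How much non-convexity does PGG tolerate, and can a tractable non-convex method recover all $K$-sparse signals when $\ell_1$-minimization cannot?}
\end{quote}
For Gaussian matrices, the second half was stated as open by Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH}. We prove the following.
\begin{quote}
\emph{The sharp threshold for PGG is $\frac{1-\gamma}{2M_0}\sqrt{K(1+\gamma)/\gamma}$. For Gaussian matrices with $M/N$ near one, a search along gradient and eigenvector directions raises the recoverable sparsity from $0.239N$ to $0.31N$.}
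\end{quote}

Section~\ref{Sec_Pre} fixes notation and reviews earlier work. Section~\ref{Sec_Main} states the results, and Section~\ref{Sec_Theo} states the lemmas behind them. Section~\ref{Sec_Proof} contains the proofs, and Section~\ref{Sec_Conc} lists what remains open.

\section{Preliminary}\label{Sec_Pre}

Let $\NA$ be the null space of $\bA$, let $\bA^\dagger$ be the pseudo-inverse, and let $\bP={\bf I}-\bA^\dagger\bA$ be the orthogonal projector onto $\NA$. Write $\mathcal X=\{\bx:\bA\bx=\by\}$. For $K\ge1$, the null space constant $\gamma$ is the least number such that
\begin{align*}
\|\bu_S\|_1\le\gamma\|\bu_{S^c}\|_1\qquad\textrm{for all }\bu\in\NA\textrm{ and }\#S\le K.
\end{align*}
The distance from sparsity is measured by
\begin{align}
\Delta(\bx)=\frac1{\sqrt N}\min_{\|\bz\|_0\le K}\|\bx-\bz\|_1,
\end{align}
which is $1$-Lipschitz for the $\ell_2$ norm. Noise and lack of sparsity are treated together through
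\begin{align}
\xo=\bx^*+\bA^\dagger\be,\qquad\varepsilon=\Delta(\bx^*)+\|\bA^\dagger\be\|_2.
\end{align}
The point $\xo$ is the orthogonal projection of $\bx^*$ onto $\mathcal X$, and
\begin{align}\label{xo}
\Delta(\xo)\le\varepsilon,\qquad\|\xo-\bx^*\|_2\le\varepsilon.
\end{align}
For a $K$-sparse signal without noise, $\varepsilon=0$. The standard normal density is denoted by $\phi$, and indicators by $\ind\{\cdot\}$.

\subsection{Weakly Convex Penalties and the PGG Method}

\begin{definition}[\cite{CG}]
A weakly convex sparseness measure is an even function $F\not\equiv0$ with $F(0)=0$ such that $F(t)$ is non-decreasing on $[0,\infty)$, $F(t)/t$ is non-increasing on $(0,\infty)$, and $F(t)-\rho t^2$ is convex on $[0,\infty)$ for some $\rho\le0$. Its slope at the origin is $\alpha=\lim_{t\to0_+}F(t)/t\in(0,\infty)$.
\end{definition}

Let $J(\bx)=\sum_iF(x_i)$. A generalized gradient $f(t)$ at $t>0$ is any number between the one-sided derivatives of $F$. The definition is extended to $t<0$ by symmetry, and $f(0)=0$. For $t>0$ the two monotonicity conditions give $0\le f(t)\le F(t)/t\le\alpha$, and convexity gives $f(t)-2\rho t\ge\alpha$. With $\tau=\alpha/(2|\rho|)\in(0,\infty]$, it follows that
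\begin{align}\label{fbound}
|f(t)|\le\alpha,\qquad tf(t)\ge\alpha|t|\,(1-|t|/\tau)_+\qquad(t\in\R).
\end{align}
With $\nabla J(\bx)=(f(x_i))_i$ and $\bx(0)\in\mathcal X$, the PGG iteration is
\begin{align}
\bx(n+1)=\bx(n)-\kappa_n\bP\nabla J(\bx(n)).
\end{align}
The null space constant defined with $J$ in place of the $\ell_1$ norm also equals $\gamma$ \cite[Theorem 2]{CG}. The result to be improved can therefore be stated as follows.

\begin{proposition}[{\cite[Theorem 3]{CG}}]\label{prop_old}
Suppose that $\|\bx^*\|_0\le K$, $\bx(0)=\bA^\dagger\by$, $\|\bx(0)-\bx^*\|_2\le M_0$, and (\ref{old}) holds. Then PGG with constant step size $\kappa$ reaches an error of at most
\begin{align*}
\frac{4\alpha^2N}{C_1}\kappa+\frac{8(\alpha\sqrt N+C_1)}{C_1\sigma_{\min}(\bA)}\|\be\|_2,
\qquad C_1=\frac{F(M_0)}{M_0}\,\frac{1-\gamma}{1+\gamma}.
\end{align*}
\end{proposition}

\subsection{Gaussian Matrices}

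Two classical facts will be needed; see \cite{DS}.

\begin{proposition}\label{prop_gauss}
\begin{enumerate}
\item A $\lambda$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $t$ with probability at most $\exp(-t^2/(2\lambda^2))$.
\item A $k\times d$ matrix $\bG$ with independent standard Gaussian entries satisfies
\begin{align*}
\sqrt k-\sqrt d\le\E\min_{\|\bv\|_2=1}\|\bG\bv\|_2\le\E\max_{\|\bv\|_2=1}\|\bG\bv\|_2\le\sqrt k+\sqrt d.
\end{align*}
\end{enumerate}
\end{proposition}

For $\bu\in\R^N$, let $W(\bu)$ be the quadratic Wasserstein distance between the empirical distribution of its entries and the standard normal law. Then $|W(\bu)-W(\bu')|\le\|\bu-\bu'\|_2/\sqrt N$. For a standard Gaussian vector $\bf g$, it is also classical that $\E W({\bf g})\to0$ as $N\to\infty$.

\subsection{Related Work}

Yang et al.\ \cite{Yang} extended PGG to impulsive noise under a variant of the null space property. Davis, Drusvyatskiy, MacPhee and Paquette \cite{DDMP} proved linear convergence of subgradient methods for sharp weakly convex functions, with geometric step sizes that go back to Goffin \cite{Goffin}. Their radius of convergence is the ratio of the sharpness constant to the weak convexity constant. If a null vector has one dominant entry, the sharpness constant of (\ref{Jmin}) can be about $\alpha(1-\gamma)/\gamma$ for any $K$, so the radius obtained from $\gamma$ in this way does not grow with $K$. Our step size analysis follows theirs. The new ingredient is Lemma~\ref{lem_corr}.

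For Gaussian matrices with $M/N$ near one, Dwork, McSherry and Talwar \cite{DMT} showed that uniform recovery by $\ell_1$-minimization has a sharp threshold at $K/N\approx0.239$. Global $\ell_p$-minimization has a threshold tending to $1/2$ as $p\to0$ \cite{WXT}, but no efficient way of carrying it out is known. Karmalkar and Price \cite{KP} studied the equivalent problem of regression with $N$ adversarially corrupted responses and $d=N-M$ unknowns, and asked whether polynomial time suffices for every corruption rate below $1/2$. List-decodable regression \cite{KKK,RY} handles high corruption rates, but takes $N$ to be a large power of $d$, which excludes any fixed ratio $M/N<1$. Reweighting \cite{KXAH} and message passing \cite{DJM} improve on $\ell_1$-minimization for a signal drawn independently of $\bA$, which is a different guarantee from recovery of all signals.

Finding a hidden direction from the first two moments of the data within slices of the response is an established idea \cite{Li,MM}. Damian, Pillaud-Vivien, Lee and Bruna \cite{DPLB} proved lower bounds for the case where these moments carry no information. Those works assume independent samples from a fixed model. Here the slices depend on an adversarial signal and on earlier iterates, so the estimates must hold for all index sets at once. The penalty $\Delta(\cdot)$ is, up to scaling, the trimmed Lasso \cite{BCM}.

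\section{Main Contribution}\label{Sec_Main}

The first subsection replaces the second condition in (\ref{old}) by the optimal one. The second subsection goes beyond the first condition.

\subsection{The Sharp Threshold for PGG}

For $0<\gamma<1$ define
\begin{align}
\Lambda=(1-\gamma)\sqrt{\frac{K(1+\gamma)}{\gamma}},\qquad
\mu=\frac{1-\gamma}{\sqrt{\gamma^2+\gamma/K}},\qquad
b=\mu\left(1-\frac{M_0}{\tau\Lambda}\right).
\end{align}

\begin{theorem}[Performance of PGG]\label{thm_PGG}
Let $F$ be a weakly convex sparseness measure, let $\gamma<1$, and let $\bx(0)\in\mathcal X$ satisfy $\|\bx(0)-\bx^*\|_2\le M_0$. Suppose that
\begin{align}\label{new}
\frac{-\rho}{\alpha}<\frac{\Lambda}{2M_0},
\end{align}
that is, $b>0$. Then the following bounds hold for all $n\ge0$.
\begin{enumerate}
\item If $\kappa_n=\kappa$ and $E:=\max\{2\alpha N\kappa,4\sqrt N\varepsilon\}/b\le M_0$, then
\begin{align*}
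\|\bx(n)-\bx^*\|_2\le\max\{M_0-n\alpha b\kappa/4,\ E\}+\varepsilon.
\end{align*}
\item If $\kappa_n=br_n/(2\alpha N)$ with $r_n=M_0(1-b^2/(8N))^n$, and $4\sqrt N\varepsilon/b\le M_0$, then
\begin{align*}
\|\bx(n)-\bx^*\|_2\le\max\{r_n,\ 4\sqrt N\varepsilon/b\}+\varepsilon.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{pf_PGG}.
\end{proof}

The side conditions only exclude cases where $\bx(0)$ already has the final accuracy. Since $(5+3\gamma)^2(1+\gamma)>100\gamma$, the threshold (\ref{new}) is more than $5\sqrt K$ times the one in (\ref{old}). Under (\ref{old}) one has $\alpha b\ge\frac45\alpha\mu\ge C_1$, so the final error is also smaller than in Proposition~\ref{prop_old}. The next theorem shows that (\ref{new}) is optimal, including its constant.

\begin{theorem}[Sharpness]\label{thm_sharp}
Let $K\ge2$ and $N>2K$, and let $\NA$ be spanned by the all-ones vector, so that $\gamma=K/(N-K)$. Let $F$ be the measure with $F'(t)=\alpha(1-t/\tau)_+$ for $t>0$, and let $\be={\bf 0}$.
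\begin{enumerate}
\item If $-\rho/\alpha>\Lambda/(2M_0)$, there are a $K$-sparse $\bx^*$ and an $\bx(0)\in\mathcal X$ at distance $M_0$ from it such that $\|\bx(n)-\bx^*\|_2\ge M_0/2$ for all $n$, whenever $\sup_n\kappa_n$ is small enough.
\item If $-\rho/\alpha>\big(1+\frac{\gamma}{K(1-\gamma)}\big)\Lambda/(2M_0)$, the same holds with $\bx(0)=\bA^\dagger\by$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{pf_sharp}.
\end{proof}

\subsection{Recovery Beyond the Null Space Property}

When $\gamma>1$, even the global minimizer of (\ref{Jmin}) misses some $K$-sparse signal, for every weakly convex sparseness measure \cite[Proposition 1 and Theorem 2]{CG}. We therefore minimize the non-convex penalty $\Delta(\cdot)$ over $\mathcal X$, and allow several search directions at each point.

For $T\subset\{1,\dots,N\}$, let ${\bf 1}_T$ be its indicator vector, let $\bD_T=\operatorname{diag}({\bf 1}_T)$, and put
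\begin{align}
\bB_T=\bP\Big(\bD_T-\frac{\#T}{N}{\bf I}\Big)\bP.
\end{align}
Fix a positive integer $m$. Sort the entries of $\bx$ in increasing order of signed value, breaking ties by index, and let $T_j(\bx)$ consist of the first $\lfloor jN/m\rfloor$ indices. The list $\mathcal D(\bx)$ contains, for each $T=T_1(\bx),\dots,T_m(\bx)$, the following vectors and their negatives:
\begin{itemize}
\item the vector $\bP{\bf 1}_T/\sqrt N$, a scaled projected generalized gradient of the sum of the $\#T$ smallest entries;
\item the members of an orthonormal eigenbasis of $\bB_T$ whose eigenvalues exceed $1/m$ in modulus.
\end{itemize}
All of these lie in $\NA$ and have norm at most one. The resulting method, projected gradient and eigenvector search (PGES), is given in Table~\ref{tab}.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\caption{The PGES Method}\label{tab}
\begin{center}
\begin{tabular}{l}
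\toprule[1pt]
{\bf Input:} $\bA$, $\by$, sparsity $K$, integer $m$.\\
{\bf Initialization:} $\bx(0)=\bA^\dagger\by$, depth $\ell=(1664m^2)^2$.\\
\midrule
{\bf For} $n=0,1,2,\dots$\\
\hspace{1.5em} Set $\kappa=\Delta(\bx(n))/(64m^2)$ and $Z_0=\{\bx(n)\}$;\\
\hspace{1.5em} For $k=1,\dots,\ell$, form $Z_k=\{\bz-\kappa\bw:\ \bz\in Z_{k-1},\ \bw\in\mathcal D(\bz)\}$;\\
\hspace{1.5em} Let $\bx(n+1)$ minimize $\Delta(\cdot)$ over $Z_0\cup\dots\cup Z_\ell$.\\
\bottomrule[1pt]
\end{tabular}
\end{center}
\end{table}

The sparsity that PGES can handle is set by a scalar problem.

\begin{definition}\label{def_beta}
Let $\beta_*$ be the infimum of $\Prob(X\ne U)$ over all pairs of real random variables such that $U$ is standard normal, $\E[U|X]=0$ and $\E[U^2|X]=1$.
\end{definition}

\begin{proposition}\label{prop_beta}
$0.3108<\beta_*<0.3174$.
\end{proposition}

\begin{proof}
See Section~\ref{pf_beta}.
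\end{proof}

\begin{theorem}[Performance of PGES]\label{thm_PGES}
For every $\beta<\beta_*$ there are an integer $m$ and constants $\eta,c>0$ with the following property. Let $N$ be large enough, let $(1-\eta)N\le M<N$ and $K\le\beta N$, and let $\bA$ have independent standard Gaussian entries. Then, with probability at least $1-e^{-cN}$, all of the following hold.
\begin{enumerate}
\item For all $\bx^*\in\R^N$, all $\be\in\R^M$ and all $n\ge0$, the iterates of PGES satisfy
\begin{align*}
\|\bx(n)-\bx^*\|_2\le25\cdot2^{-n}\|\bA^\dagger\by\|_2+(100m+26)\,\varepsilon.
\end{align*}
\item The number of sortings, matrix products and $N\times N$ symmetric eigendecompositions in one iteration is bounded in terms of $\beta$ alone.
\item If $K\ge0.31N$, then $\gamma>1.4$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Section~\ref{pf_PGES}.
\end{proof}

Thus PGES converges linearly to every $K$-sparse signal in the noiseless case, with no assumption on the initial distance, on matrices for which the null space property fails by a fixed margin. To our knowledge, it is the first polynomial-time algorithm proved to exceed the uniform recovery threshold of $\ell_1$-minimization for Gaussian matrices at a fixed ratio $M/N<1$.

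\subsection{Extension and Discussion}

Theorem~\ref{thm_PGES} also applies to error correction and robust regression. Let $\bG$ be an $N\times d$ Gaussian matrix with $d\le\eta N$, and suppose that $\bx=\bG\bv+\bx^*$ is observed. The range of $\bG$ has the same law as the null space of a Gaussian matrix, and our proof uses only this law. Choose $\bA$ with that null space. Then $\bA\bx=\bA\bx^*$, so PGES finds $\bx^*$ and hence $\bv$. A Gaussian code of constant rate can therefore be decoded in polynomial time from a fraction $0.31$ of arbitrary errors, compared with $0.239$ in \cite{DMT,KP}.

The same correspondence suggests that $\beta_*$ is the limit for efficient methods. For $\beta>\beta_*$, take a pair $(U,X)$ as in Definition~\ref{def_beta} with $\Prob(X\ne U)<\beta$. For a unit vector $\bv$, draw the $x_i$ independently from the law of $X$ given $U=(\bG\bv)_i$. Then $\bx-\bG\bv$ has at most $\beta N$ nonzero entries with high probability. The two moment conditions say that this single-index model has generative exponent at least three. For such models, \cite{DPLB} shows that statistical query and low-degree methods need $N$ of order $d^{3/2}$ or more, whereas $N=O(d)$ at a fixed rate. This is evidence from restricted models of computation, and we claim no unconditional lower bound.

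Theorem~\ref{thm_PGES} has two limitations. It requires $M/N$ to be close to one, and $m$ and $\eta$ come from a compactness argument. Also, although an iteration costs $O(N^3)$ operations when an eigendecomposition is counted as $O(N^3)$, the hidden constant is far too large for practical use. Neither limitation affects Theorem~\ref{thm_PGG}.

\section{Theoretical Analysis}\label{Sec_Theo}

We begin with PGG. The analysis in \cite{CG} charges the non-convexity to the whole squared error. The following lemma charges it only to the entries of the error outside the $K$ largest, which is the source of the factor $\sqrt K$.

\begin{lemma}\label{lem_corr}
Let $\gamma<1$. Then $\mu\le\sqrt N$, and for every $\bx\in\mathcal X$ the vector $\bu=\bx-\xo$ satisfies
\begin{align*}
\bu^{\rm T}\nabla J(\bx)\ge\alpha\mu\|\bu\|_2\Big(1-\frac{\|\bu\|_2}{\tau\Lambda}\Big)-2\alpha\sqrt N\varepsilon
\end{align*}
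whenever $\|\bu\|_2\le\tau\Lambda$.
\end{lemma}

\begin{proof}
See Section~\ref{pf_corr}.
\end{proof}

The analysis of PGES is deterministic once $\bA$ has the following property.

\begin{definition}\label{def_reg}
The matrix $\bA$ is $m$-regular if
\begin{enumerate}
\item $W(\bu)\le1/m$ for every $\bu\in\NA$ with $\|\bu\|_2^2=N$;
\item for every $T$, at most $256m^2$ eigenvalues of $\bB_T$, counted with multiplicity, exceed $1/m$ in modulus.
\end{enumerate}
\end{definition}

The second condition allows outlying eigenvalues. They do occur, for example when $T$ collects the large entries of a null vector, and PGES makes use of them. Their number, however, does not grow with $N$.

\begin{lemma}\label{lem_reg}
For every $m$ there are $\eta,c>0$ such that, for large $N$ and $(1-\eta)N\le M<N$, a standard Gaussian $M\times N$ matrix is $m$-regular with probability at least $1-e^{-cN}$.
\end{lemma}

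\begin{proof}
See Section~\ref{pf_reg}.
\end{proof}

For a regular matrix, the computable quantity $\Delta(\bx)$ controls the error.

\begin{lemma}\label{lem_dist}
If $\bA$ is $m$-regular with $m\ge25$, and $K\le0.32N$, then
\begin{align*}
\|\bx-\bx'\|_2\le25\,(\Delta(\bx)+\Delta(\bx'))\qquad\textrm{whenever }\bx-\bx'\in\NA.
\end{align*}
\end{lemma}

\begin{proof}
See Section~\ref{pf_dist}.
\end{proof}

The next lemma is the central step. Away from the support of the signal, an iterate coincides with its own error. Below $\beta_*$, this forces either the mean or the variance of the error to be atypical on one of the sets $T_j$.

\begin{lemma}\label{lem_dir}
Let $\beta<\beta_*$. For all sufficiently large $m$, depending only on $\beta$, the following holds. If $\bA$ is $m$-regular, $K\le\beta N$, $\bu\in\NA\setminus\{{\bf 0}\}$, and $\xo\in\R^N$ satisfies $\Delta(\xo)\le\|\bu\|_2/m$, then some $\bw\in\mathcal D(\xo+\bu)$ satisfies
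\begin{align*}
\bw^{\rm T}\bu\ge\frac{\|\bu\|_2}{16m^2}.
\end{align*}
\end{lemma}

\begin{proof}
See Section~\ref{pf_dir}.
\end{proof}

The algorithm cannot tell which direction is the good one, and a good step may increase $\Delta(\cdot)$. After a bounded number of good steps, however, the progress becomes visible.

\begin{lemma}\label{lem_half}
Let $\beta<\beta_*$, let $m\ge25$ be as in Lemma~\ref{lem_dir}, let $\bA$ be $m$-regular, and let $K\le\beta N$. If $\Delta(\bx(n))\ge4m\Delta(\xo)$, then PGES gives $\Delta(\bx(n+1))\le\Delta(\bx(n))/2$.
\end{lemma}

\begin{proof}
See Section~\ref{pf_half}.
\end{proof}

\section{Proof}\label{Sec_Proof}

\subsection{Proof of Lemma~\ref{lem_corr}}\label{pf_corr}

\begin{proof}
Let $\psi(t)=t(1-t/\tau)_+$ for $t\ge0$. This function is $1$-Lipschitz, so $t+\psi(t)$ is non-decreasing. Let $S$ index $K$ entries of $\xo$ of largest modulus. By (\ref{fbound}), $u_if(x_i)\ge-\alpha|u_i|$ for $i\in S$, while for $i\notin S$,
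\begin{align*}
u_if(x_i)=x_if(x_i)-x_i^\circ f(x_i)\ge\alpha\psi(|x_i|)-\alpha|x_i^\circ|\ge\alpha\psi(|u_i|)-2\alpha|x_i^\circ|.
\end{align*}
Summing and using (\ref{xo}),
\begin{align*}
\frac1\alpha\bu^{\rm T}\nabla J(\bx)\ge\sum_{i=1}^N\psi(|u_i|)-\sum_{i\in S}\big(|u_i|+\psi(|u_i|)\big)-2\sqrt N\varepsilon.
\end{align*}
The right side does not increase if $S$ is replaced by a set $T$ of $K$ entries of $\bu$ of largest modulus. Put $H=\|\bu_T\|_1$, $L=\|\bu_{T^c}\|_1$ and $Q=\|\bu_{T^c}\|_2^2$. Since $\psi(t)\ge t-t^2/\tau$,
\begin{align}\label{LHQ}
\frac1\alpha\bu^{\rm T}\nabla J(\bx)\ge L-H-\frac Q\tau-2\sqrt N\varepsilon.
\end{align}

We may assume $\bu\ne{\bf 0}$. Then $0<H\le\gamma L$. Every entry outside $T$ has modulus at most $H/K$, so $Q\le LH/K$. Also $\|\bu\|_2^2\ge H^2/K+Q$. As $Q^2/(H^2/K+Q)$ increases with $Q$,
\begin{align*}
\frac{Q^2}{\|\bu\|_2^2}\le\frac{(LH/K)^2}{H^2/K+LH/K}=\frac{L^2H}{K(H+L)}\le\frac{\gamma L^2}{K(1+\gamma)}\le\frac{(L-H)^2}{\Lambda^2}.
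\end{align*}
Hence $L-H-Q/\tau\ge(L-H)(1-\|\bu\|_2/(\tau\Lambda))$. Finally,
\begin{align*}
\|\bu\|_2^2\le H^2+Q\le(\gamma^2+\gamma/K)L^2\le(L-H)^2/\mu^2.
\end{align*}
Substitution in (\ref{LHQ}) proves the inequality. For any nonzero null vector the last display gives $\mu\|\bu\|_2\le\|\bu\|_1\le\sqrt N\|\bu\|_2$, so $\mu\le\sqrt N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_PGG}}\label{pf_PGG}

\begin{proof}
Let $\bu(n)=\bx(n)-\xo\in\NA$. Since $\xo$ is the projection of $\bx^*$ onto $\mathcal X$, we have $\|\bu(0)\|_2\le M_0$. We claim that
\begin{align}\label{step}
\max\Big\{\|\bu(n)\|_2,\frac{2\alpha N\kappa_n}{b},\frac{4\sqrt N\varepsilon}{b}\Big\}\le r\le M_0
\ \ \Longrightarrow\ \ \|\bu(n+1)\|_2\le r-\frac{\alpha b\kappa_n}4.
\end{align}
Write $s=\alpha\kappa_n$ and $t=\|\bu(n)\|_2$. By Lemma~\ref{lem_corr} and $\|\nabla J\|_2^2\le\alpha^2N$,
\begin{align*}
\|\bu(n+1)\|_2^2\le t^2-2sbt+4s\sqrt N\varepsilon+s^2N\le t^2-2sbt+\tfrac32sbr.
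\end{align*}
Because $b\le\sqrt N$, we have $2sb\le b^2r/N\le r$. The convex function $t^2-2sbt$ is therefore largest on $[0,r]$ at $t=r$. This gives $\|\bu(n+1)\|_2^2\le r^2-sbr/2\le(r-sb/4)^2$, which is (\ref{step}).

Apply (\ref{step}) inductively, with $r=\max\{M_0-n\alpha b\kappa/4,E\}$ in the first case and $r=\max\{r_n,4\sqrt N\varepsilon/b\}$ in the second. In the second case note that $r_n-\alpha b\kappa_n/4=r_{n+1}$. It follows that $\|\bu(n)\|_2\le r$ for all $n$, and (\ref{xo}) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_sharp}}\label{pf_sharp}

\begin{proof}
Here $\Lambda=(1-\gamma)\sqrt N$. Put $h=M_0/\sqrt N$. The two hypotheses are equivalent to
\begin{align}\label{stuck}
(N-K)(1-h/\tau)_+<K\qquad\textrm{and}\qquad(N-K)(1-h/\tau)_+<K-1,
\end{align}
respectively. In the first case, let $\bx^*$ have $K$ entries equal to $-h$ and the rest zero. In the second, change one of those $K$ entries to $-(N-K+1)h$. In both cases take $\bx(0)=\bx^*+h{\bf 1}$. In the second case its entries sum to zero, so it equals $\bA^\dagger\by$.

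The iterates are $\bx(n)=\bx^*+t_n{\bf 1}$, where $t_0=h$ and
\begin{align*}
t_{n+1}=t_n-\kappa_ng(t_n),\qquad g(t)=\frac1N\sum_{i=1}^Nf(x_i^*+t).
\end{align*}
As $t$ increases to $h$, each entry equal to $-h$ contributes a term tending to $-\alpha$, and each zero entry a term tending to $\alpha(1-h/\tau)_+$. The changed entry contributes a non-positive term. By (\ref{stuck}), there is $\delta\in(0,h/2)$ with $g<0$ on $[h-\delta,h)$.

Suppose that $\alpha\kappa_n\le\delta$ for all $n$. If $t_n\ge h$, then $t_{n+1}\ge h-\delta$ because $|g|\le\alpha$. If $t_n\in[h-\delta,h)$, then $t_{n+1}\ge t_n$. Thus $t_n\ge h/2$ for all $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_beta}}\label{pf_beta}

\begin{proof}
\emph{Lower bound.} Let $p(t)=t/2+\frac67(1-t^2)$ and
\begin{align*}
\chi(t)=\begin{cases}
1,&0\le t\le3/4,\\
p(t)+1-t,&3/4<t\le1,\\
p(t),&1<t\le4/3,\\
0,&t>4/3.
\end{cases}
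\end{align*}
The maximum of $p$ is $\frac67+\frac7{96}<1$, and its only positive root is $4/3$. Hence $\chi\ge\max\{p,0\}$ on $[0,\infty)$. We claim that for all real $u$ and $x$,
\begin{align}\label{cert}
\ind\{u=x\}\le\chi(|u|)+\ind\{|x|>3/4\}\Big(\frac{u\operatorname{sgn}x}2+\frac67(u^2-1)\Big).
\end{align}
This is clear for $|x|\le3/4$. For $|x|>3/4$, put $t=|u|$. The right side is always at least $\chi(t)-p(t)\ge0$. If $u=x$, it equals $\chi(t)-p(t)+t$, which is $1$ for $t\le1$ and at least $t$ for $t>1$. This proves (\ref{cert}).

For a pair as in Definition~\ref{def_beta}, the last term of (\ref{cert}) has mean zero. Using $\phi'=-t\phi$ and $(t\phi)'=(1-t^2)\phi$,
\begin{align*}
\Prob(X=U)\le\E\chi(|U|)=\Prob(|U|\le1)+2\phi(1)+\tfrac97\phi(\tfrac43)-\tfrac{16}7\phi(\tfrac34).
\end{align*}
To five decimals the four terms are $0.68269$, $0.48394$, $0.21087$ and $-0.68831$. Their sum is less than $0.6892$; to six decimals it is $0.689187$.

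\emph{Upper bound.} The function $t\phi(t)$ increases on $(0,1)$ and decreases to zero on $(1,\infty)$. The equation $t\phi(t)=x\phi(x)$ thus defines a smooth decreasing bijection $x\mapsto t(x)$ from $(0,1)$ onto $(1,\infty)$. Differentiation gives
\begin{align*}
r(x):=\frac{\phi(t)|t'(x)|}{\phi(x)}=\frac{1-x^2}{t^2-1}.
\end{align*}
The inequality $s\le\sinh s$ at $s=-2\ln x$ says that $x^{-1}\phi(x^{-1})\le x\phi(x)$. Therefore $t\le1/x$, and
\begin{align*}
\omega(x):=\frac{x}{r(x)\,t}=\frac{t-1/t}{1/x-x}\in(0,1].
\end{align*}
If $|U|\le1$, set $X=U$. If $|U|=t(x)$, set $X=-x\operatorname{sgn}U$ with probability $(1+\omega(x))/2$, and $X=x\operatorname{sgn}U$ otherwise. Given $X=x\in(0,1)$, the variable $U$ takes the values $x$, $-t$, $t$ with weights proportional to $1$, $r(1+\omega)/2$, $r(1-\omega)/2$. Since
\begin{align*}
x-r\omega t=0\qquad\textrm{and}\qquad(x^2-1)+r(t^2-1)=0,
\end{align*}
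both moment conditions hold. Negative values of $X$ are symmetric. Hence $\beta_*\le\Prob(|U|>1)<0.3174$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_reg}}\label{pf_reg}

\begin{proof}
Put $t=1/(8m)$, $R=2/t^2=128m^2$, $\eta=t^2/(4\ln(3/t))$ and $d=N-M$. Then $\sqrt d\le t\sqrt N$. Regularity depends only on $\NA$. By rotational invariance, we may take $\NA$ to be the range of an $N\times d$ standard Gaussian matrix $\bG$. By Proposition~\ref{prop_gauss}, except with probability $2e^{-Nt^2/2}$,
\begin{align}\label{sv}
\textrm{all singular values of }\bG/\sqrt N\textrm{ lie in }[1-2t,1+2t].
\end{align}

\emph{First condition.} For large $N$ and a fixed unit vector $\bv$ we have $\E W(\bG\bv)\le t$, so $\Prob(W(\bG\bv)>2t)\le e^{-Nt^2/2}$. The unit sphere of $\R^d$ has a $t$-net of size at most $(3/t)^d\le e^{Nt^2/4}$. Except with probability $e^{-Nt^2/4}$, the bound $W(\bG\bv)\le2t$ holds on this net. Together with (\ref{sv}), it gives $W(\bG\bv)\le2t+(1+2t)t\le4t$ on the whole sphere. Rescaling $\bG\bv$ to norm $\sqrt N$ changes $W$ by at most $2t$, and $6t<1/m$.

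\emph{Second condition.} The rank of $\bB_T$ is at most $d$, so we may assume $d>2R$. Let $\Phi_T^+$ and $\Phi_T^-$ be the maximum and the minimum of the Frobenius norm $\|\bD_T\bG{\bf O}\|_F$ over $d\times R$ matrices $\bf O$ with orthonormal columns. Both are $1$-Lipschitz functions of $\bG$. Bounding each column separately, Proposition~\ref{prop_gauss} gives
\begin{align*}
\E\Phi_T^+\le\sqrt R\,(\sqrt{\#T}+\sqrt d),\qquad\E\Phi_T^-\ge\sqrt R\,(\sqrt{\#T}-\sqrt d).
\end{align*}
Except with probability $2\cdot2^Ne^{-N}$, we have $\Phi_T^+\le\E\Phi_T^++\sqrt{2N}$ and $\Phi_T^-\ge\E\Phi_T^--\sqrt{2N}$ for all $T$ simultaneously.

The $R$th largest singular value of $\bD_T\bG$ is at most $\Phi_T^+/\sqrt R$, and the $R$th smallest is at least $\Phi_T^-/\sqrt R$. Since $\sqrt{2N/R}=t\sqrt N$, all but at most $2R$ of the $d$ singular values of $\bD_T\bG/\sqrt N$ lie within $2t$ of $\sqrt{\#T/N}$.

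The columns of $\bQ=\bG(\bG^{\rm T}\bG)^{-1/2}$ form an orthonormal basis of $\NA$. By (\ref{sv}), the spectral norm of $\bQ-\bG/\sqrt N$ is at most $2t$. By Weyl's inequality, all but at most $2R$ of the singular values $s_j\in[0,1]$ of $\bD_T\bQ$ lie within $4t$ of $\sqrt{\#T/N}$. For these, $|s_j^2-\#T/N|\le8t=1/m$. The numbers $s_j^2-\#T/N$ are the eigenvalues of $\bB_T$ on $\NA$, and $\bB_T$ vanishes on $\NA^\perp$. As $2R=256m^2$, the second condition holds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_dist}}\label{pf_dist}

\begin{proof}
By homogeneity, assume that $\bu=\bx-\bx'$ has norm $\sqrt N$. For a standard normal $U$,
\begin{align*}
\E\min\{|U|,\tfrac12\}=\tfrac12-\E(\tfrac12-|U|)_+\ge\tfrac12-\tfrac14\phi(0)>0.4.
\end{align*}
Let $S$ be the union of the supports of best $K$-term approximations of $\bx$ and $\bx'$. Since $\#S\le2K$ and $W(\bu)\le1/25$,
\begin{align*}
\sqrt N(\Delta(\bx)+\Delta(\bx'))\ge\|\bu_{S^c}\|_1\ge\sum_{i=1}^N\min\{|u_i|,\tfrac12\}-K\ge(0.4-0.04-0.32)N.
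\end{align*}
The right side equals $\sqrt N\|\bu\|_2/25$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_dir}}\label{pf_dir}

\begin{proof}
Suppose that the statement fails for infinitely many $m$, and choose a counterexample for each of them. Positive scaling does not change $\mathcal D(\cdot)$, so we may assume $\|\bu\|_2^2=N$. Put $\bx=\xo+\bu$. Since $W(\bu)\le1/m$, the dimension $N$ tends to infinity with $m$.

\emph{Step 1: two moments are typical on every slice.} The list $\mathcal D(\bx)$ is symmetric, so all its members satisfy $|\bw^{\rm T}\bu|<\sqrt N/(16m^2)$. Let $T=T_j(\bx)$. The direction $\bP{\bf 1}_T/\sqrt N$ gives
\begin{align}\label{mom1}
\Big|\frac1N\sum_{i\in T}u_i\Big|\le\frac1m.
\end{align}
Next expand $\bu$ in the eigenbasis of $\bB_T$. All eigenvalues have modulus at most one. At most $256m^2$ of them exceed $1/m$ in modulus, and their eigenvectors belong to $\mathcal D(\bx)$. Hence
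\begin{align}\label{mom2}
\Big|\frac1N\sum_{i\in T}(u_i^2-1)\Big|=\frac{|\bu^{\rm T}\bB_T\bu|}N\le\frac1m+\frac{256m^2}{(16m^2)^2}\le\frac2m.
\end{align}

\emph{Step 2: passage to a limit.} Let $Y$ be uniform on $(0,1)$, and let $i(Y)$ be the index in position $\lceil NY\rceil$ of the sorted order of $\bx$. Define $U_m=u_{i(Y)}$ and $q_m(Y)=x_{i(Y)}$. The function $q_m$ is non-decreasing. Outside $K$ entries, $\xo$ has $\ell_1$ norm $\sqrt N\Delta(\xo)\le N/m$. So for every $\lambda>0$,
\begin{align}\label{close}
\E\min\{1,\lambda|q_m(Y)-U_m|\}=\frac1N\sum_{i=1}^N\min\{1,\lambda|x_i^\circ|\}\le\beta+\frac\lambda m.
\end{align}

The law of $U_m$ tends to the standard normal law in the quadratic Wasserstein distance. In particular, the variables $U_m^2$ are uniformly integrable. By Helly's selection theorem, along a subsequence $q_m$ converges pointwise to a non-decreasing function $q:(0,1)\to[-\infty,\infty]$. By tightness, along a further subsequence $(U_m,Y,q_m(Y))$ converges in law on $\R\times[0,1]\times[-\infty,\infty]$. Denote the limit by $(U,Y,X)$. Then $U$ is standard normal. The pair $(Y,X)$ has the law of $(Y,q(Y))$, so $X=q(Y)$ almost surely.

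\emph{Step 3: the limit contradicts the definition of $\beta_*$.} Fix $s\in(0,1)$, and let $j=\lceil sm\rceil$ and $s_m=\lfloor jN/m\rfloor/N$. Then $s_m\to s$, and $Y\le s_m$ exactly when $i(Y)\in T_j(\bx)$. Since $\Prob(Y=s)=0$, uniform integrability lets us pass to the limit in (\ref{mom1}) and (\ref{mom2}):
\begin{align*}
\E[U\,\ind\{Y\le s\}]=0,\qquad\E[(U^2-1)\,\ind\{Y\le s\}]=0.
\end{align*}
As $s$ is arbitrary, $\E[U|Y]=0$ and $\E[U^2|Y]=1$.

The function $(u,x)\mapsto\min\{1,\lambda|x-u|\}$ is bounded and continuous on $\R\times[-\infty,\infty]$. Letting $m\to\infty$ and then $\lambda\to\infty$ in (\ref{close}) gives $\Prob(X\ne U)\le\beta$. Replace any infinite value of $X$ by zero. This does not increase $\Prob(X\ne U)$, and $X$ remains a function of $Y$. Therefore $\E[U|X]=0$ and $\E[U^2|X]=1$. It follows that $\beta_*\le\beta$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem_half}}\label{pf_half}

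\begin{proof}
Write $D=\Delta(\bx(n))$. The case $D=0$ is trivial, so let $D>0$ and $\kappa=D/(64m^2)$. Proposition~\ref{prop_beta} gives $K\le0.32N$, so Lemma~\ref{lem_dist} yields
\begin{align*}
\|\bx(n)-\xo\|_2\le25\Big(1+\frac1{4m}\Big)D\le26D.
\end{align*}
Suppose that $\bz\in\mathcal X$ and that $\bu=\bz-\xo$ has $\|\bu\|_2\ge D/4$. Then $\Delta(\xo)\le D/(4m)\le\|\bu\|_2/m$. Lemma~\ref{lem_dir} provides $\bw\in\mathcal D(\bz)$ with $\bw^{\rm T}\bu\ge\kappa$, and therefore
\begin{align*}
\|\bz-\kappa\bw-\xo\|_2^2\le\|\bu\|_2^2-2\kappa\,\bw^{\rm T}\bu+\kappa^2\le\|\bu\|_2^2-\kappa^2.
\end{align*}
If every point of $Z_0\cup\dots\cup Z_\ell$ were at distance at least $D/4$ from $\xo$, then $\ell$ such steps would produce a point of $Z_\ell$ at squared distance at most $(26D)^2-\ell\kappa^2=0$, a contradiction. So some $\bz$ in the union has $\|\bz-\xo\|_2<D/4$. For this point, $\Delta(\bz)\le\Delta(\xo)+D/4\le D/2$.
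\end{proof}

\subsection{Proof of Theorem~\ref{thm_PGES}}\label{pf_PGES}

\begin{proof}
Choose $m\ge200$ as in Lemma~\ref{lem_dir}, take $\eta$ and $c$ from Lemma~\ref{lem_reg}, and work on the event that $\bA$ is $m$-regular. This event does not involve $\bx^*$ or $\be$.

1) The sequence $\Delta(\bx(n))$ is non-increasing, and $\Delta(\bx(0))\le\|\bA^\dagger\by\|_2$. Lemma~\ref{lem_half} and (\ref{xo}) give, by induction,
\begin{align*}
\Delta(\bx(n))\le\max\{2^{-n}\|\bA^\dagger\by\|_2,\ 4m\varepsilon\}.
\end{align*}
By Lemma~\ref{lem_dist} and (\ref{xo}), $\|\bx(n)-\bx^*\|_2\le25(\Delta(\bx(n))+\varepsilon)+\varepsilon$, which proves the bound.

2) Each list $\mathcal D(\bz)$ is obtained from one sorting and the eigendecompositions of $m$ matrices $\bB_T$. It has at most $2m(1+256m^2)\le514m^3$ members. An iteration thus visits at most $2(514m^3)^\ell$ points, a number that depends only on $m$.

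3) Take $\bu\in\NA$ with $\|\bu\|_2^2=N$, and let $T$ index $K$ entries of largest modulus. Couple a uniformly chosen entry $V$ of $\bu$ with a standard normal $U$ so that $\E|V-U|\le1/200$. Since $\Prob(|U|>1.02)<0.31\le K/N$,
\begin{align*}
\|\bu_T\|_1/N&\ge\E[|V|\,\ind\{|U|>1.02\}]\ge2\phi(1.02)-0.005>0.469,\\
\|\bu_{T^c}\|_1/N&\le\E[|V|\,\ind\{|U|\le1.02\}]\le2\phi(0)-2\phi(1.02)+0.005<0.329.
\end{align*}
Hence $\gamma>0.469/0.329>1.4$.
\end{proof}

\section{Conclusion}\label{Sec_Conc}

Under the null space property, PGG converges for non-convexity below $\Lambda/(2M_0)$, and no larger threshold is valid in general. The null space property itself is not a barrier to efficient uniform recovery. For Gaussian matrices with $M/N$ near one, PGES recovers all signals up to any sparsity ratio below $\beta_*>0.31$, while $\ell_1$-minimization stops at $0.239$.

Two questions are left open. The first is whether the uniform threshold of $\ell_1$-minimization can be exceeded in polynomial time at every ratio $M/N\in(0,1)$. Our proof uses the fact that all null vectors have nearly Gaussian entries, which fails for smaller ratios. The second is whether the bounded search in PGES can be replaced by a single update rule of practical cost.

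\end{document}
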